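\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\kappa}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Trop}{Trop}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{TheoremOrd}{Theorem~\ref{Ordinary}}
\newtheorem*{TheoremWS}{Theorem~\ref{WellSpaced}}
\theoremstyle{definition}
\newtheorem{ex}[Theorem]{Example}

\title{Lifting Tropical Curves of Genus One by a Product Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Speyer proved that, in residue characteristic zero, every well spaced tropical curve of genus one is the tropicalization of an algebraic curve of genus one. We give a short proof by writing the algebraic curve down. It is a Tate curve whose punctures are monomials in $t$ and in the binomials $1+t^d$, and the exponents of the binomials are integer linear relations among slopes of edges. There is no deformation theory and no successive correction of the punctures; the only result quoted is Tate's uniformization. The same framework gives Speyer's theorems on genus zero curves and on ordinary genus one curves, in every characteristic.
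\end{abstract}

\maketitle
\tableofcontents

A curve in an algebraic torus over a non-archimedean field has a tropicalization, which is a graph in $\QQ^n$ whose edges obey the \textbf{zero tension condition}. One would like to know which graphs occur, with the genus and degree of the curve prescribed. Speyer \cite{Spe} proved three existence theorems. Every zero tension tree occurs. A zero tension graph with one circuit occurs if the circuit lies in no hyperplane. Finally, and this is the principal result, in residue characteristic zero a graph with one circuit occurs whenever it is \textbf{well spaced}. This paper gives a simpler proof of the last theorem, and proves the other two along the way.

Here is the argument. Let $\sigma_1,\dots,\sigma_N\in\ZZ^n$ be the slopes of the unbounded edges. On a fundamental annulus of a Tate curve, a theta function has the same valuation as a linear polynomial. This reduces the problem to finding units $w_1,\dots,w_N$, with certain mutual distances prescribed by the graph, such that $\prod w_j^{\sigma_j}=1$. We take
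$$w_j=\prod_d (1+t^d)^{b_d(j)},$$
where $d$ runs over the distances from the circuit at which the graph branches, and $\sum_j b_d(j)\sigma_j=0$ is an integer relation that separates the branches forking at distance $d$. The equation then holds one factor at a time, and each prescribed distance is read off from a single factor. The relations exist because, by linear duality, a missing relation is a hyperplane that violates well-spacedness.

The lifting problem goes back to Mikhalkin's work on plane curves \cite{Mik}, and the genus zero theorem was first proved by Nishinou and Siebert \cite{NS}. For genus one, Nishinou \cite{Nis} gave a second treatment of well-spacedness by computing obstructions to deformation order by order. Necessary conditions extending Speyer's were found by Katz \cite{Katz} and by Baker, Payne and Rabinoff \cite[Theorem 6.9]{BPR}, and Ranganathan \cite{Ran} exhibited liftable curves that are not well spaced in Speyer's sense. Ranganathan, Santos-Parker and Wise \cite{RSW} obtained a necessary and sufficient condition from a logarithmically smooth moduli space of genus one maps, and Cela and Koyama \cite{CK} have used that space to count lifts. We are concerned only with existence, and reprove neither the necessary conditions nor the counts.

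The closest earlier proof, and the most elementary one we know, is Speyer's own. We take from it the parameterization by theta functions, the maximum principle, and the rescaling argument for ordinary curves. Relations that separate branches also appear there, in \cite[Lemma 8.3]{Spe}, of which our Lemma~\ref{Relation} is a variant. Speyer starts from approximate punctures and corrects them inductively along a chain of affine subspaces. At each stage he bounds the error, removes it by extracting roots in a group of principal units, and then uses the relations to undo the collisions that this may have caused. The new point here is that the relations already give an exact solution, so the induction, the error bounds, the root extraction and the repairs can all be dropped. Our second simplification is to stay inside one fundamental annulus, which removes the infinite periodic subtree of the Bruhat--Tits tree and the sums of valuations of cross ratios over it.

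\section{Basic Tropical Background}\label{Background}

As in \cite{Spe}, let $\KK$ be the algebraic closure of a complete discretely valued field with algebraically closed residue field $\kk$. Let $v:\KK\to\QQ\cup\{\infty\}$ be the valuation, $\OO$ its ring, and $a\mapsto t^a$ a homomorphism $\QQ\to\KK^*$ with $v(t^a)=a$. A \textbf{unit} is an element of $\OO^*$. Exponents may be vectors: $c^{(s_1,\dots,s_n)}$ means $(c^{s_1},\dots,c^{s_n})\in(\KK^*)^n$. We apply $v$ to vectors coordinatewise.

Let $X$ be a smooth projective curve over $\KK$ with finitely many punctures, and let $\phi:X\to(\KK^*)^n$ be a morphism. The \textbf{order} of $\phi$ at a puncture is the vector of orders of vanishing of its coordinates. When all these vectors are nonzero, $\phi(X)$ is closed, and its tropicalization is
$$\Trop\phi(X)=\{v(\phi(u)):u\in X(\KK)\}.$$
The \textbf{degree} of $(X,\phi)$ is the list of orders, with those that point in the same direction added together.

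Fix $q\in\KK^*$ with $v(q)>0$. For $z,u\in\KK^*$ put
$$\Theta_z(u)=(u-z)\prod_{k\geq1}(1-q^ku/z)(1-q^kz/u).$$
The product converges, since $q$, $z$ and $u$ lie in a complete subfield of $\KK$. Shifting the index gives
\begin{equation}\label{Period}
\Theta_z(qu)=-(z/u)\,\Theta_z(u).
\end{equation}
We also have
\begin{equation}\label{Linear}
v(\Theta_z(u))=v(u-z)\qquad\text{if }|v(u)-v(z)|<v(q),
\end{equation}
because every other factor is then a unit. The following classical theorem is the one result that we use without proof; see \cite[Sections 2 and 3]{Roq}.

\begin{Theorem}[Tate]\label{Tate}
There is an elliptic curve $E$ over $\KK$, with an identification $E(\KK)=\KK^*/q^{\ZZ}$, having the following property. If $c\,u^s\prod_{j=1}^N\Theta_{z_j}(u)^{m_j}$, where $c,z_j\in\KK^*$ and $s,m_j\in\ZZ$, is invariant under $u\mapsto qu$, then it is a rational function on $E$ with divisor $\sum m_j[z_j]$.
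\end{Theorem}

\section{Statement of Results}\label{Results}

Our graphs are connected metric graphs with finitely many edges, each of which is either a segment of positive rational length or an infinite \textbf{ray}. By a point of a graph we mean a point at rational distance from the vertices, although topological terms refer to the real graph.

A \textbf{zero tension curve} is a graph $\Gamma$, all of whose vertices have valence at least two, with a continuous map $\iota:\Gamma\to\QQ^n$ that is affine on each edge. We require that the slope (the derivative of $\iota$) along each directed edge lie in $\ZZ^n$, that it be nonzero on rays, and that the outgoing slopes at each vertex sum to zero. The weight of an edge is thus absorbed into its slope. The \textbf{genus} is the first Betti number of $\Gamma$.

Number the rays $1,\dots,N$ and let $\sigma_j$ be the outward slope of ray $j$. Summing the zero tension condition over all vertices gives $\sum_{j=1}^N\sigma_j=0$. A \textbf{lift} of $(\iota,\Gamma)$ is a pair $(X,\phi)$ such that $X$ has the same genus as $\Gamma$, there are exactly $N$ punctures, the orders of $\phi$ at them are $\sigma_1,\dots,\sigma_N$, and $\Trop\phi(X)=\iota(\Gamma)$. In particular, a lift has the degree prescribed by the rays of $\Gamma$.

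\begin{Theorem}\label{GenusZero}
Every zero tension curve of genus zero has a lift.
\end{Theorem}

In genus one, let $C$ be the circuit of $\Gamma$. The curve is \textbf{ordinary} if the slopes of the edges of $C$ span $\QQ^n$, and \textbf{superabundant} otherwise.

\begin{Theorem}\label{Ordinary}
Every ordinary zero tension curve of genus one has a lift.
\end{Theorem}

Let $H$ be an affine hyperplane containing $\iota(C)$ but not $\iota(\Gamma)$, and let $\Delta$ be the component of $\iota^{-1}(H)$ containing $C$. An \textbf{exit} from $H$ is an edge that starts at a vertex of $\Delta$ and does not lie in $\Delta$. The \textbf{first exits} are those that start at the least distance from $C$. The curve is \textbf{well spaced} if, for every such $H$, the first exits do not all start at the same vertex. We call it \textbf{weakly well spaced} if every such $H$ has at least three first exits; counting edges instead of vertices is an idea from \cite{BPR} and \cite{RSW}. By zero tension, a vertex at which one exit starts has a second exit, so a well spaced curve is weakly well spaced.

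\begin{Theorem}\label{WellSpaced}
If $\kk$ has characteristic zero, then every weakly well spaced zero tension curve of genus one has a lift. In particular, every well spaced one does.
\end{Theorem}

These statements contain Theorems 3.2, 3.3 and 3.4 of \cite{Spe}. Two conventions need comment. First, \cite{Spe} gives length zero to an edge collapsed by $\iota$. To pass to our setting, give the collapsed edges of the circuit length $1$ and contract all other collapsed edges. This preserves the genus, the rays, the image, ordinariness, and the exits together with their distances from the circuit. So a well spaced curve becomes a weakly well spaced one. Second, we measure an edge by its weighted slope, as the proofs in \cite{Spe} do from Section 6 onward. The definition printed in Section 3 of the 2007 version uses the primitive vector instead. Theorem 3.4 as printed there holds under that reading too, by Proposition~\ref{Double} below.

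\section{Rooted Trees}\label{Trees}

We recall the standard dictionary between trees and finite subsets of $\OO$. Let $T$ be a tree with a root vertex $o$, with at least one ray, and with no vertex of valence one except possibly $o$. Let $P_j$ be the infinite path that starts at $o$ and ends along ray $j$. These paths cover $T$. Write $\ip{i}{j}$ for the length of $P_i\cap P_j$ and, for $x\in T$, write $\ip{x}{j}$ for the length of $[o,x]\cap P_j$.

\begin{Lemma}\label{Points}
There are units $z_j$, one for each ray, with $v(z_i-z_j)=\ip{i}{j}$.
\end{Lemma}

\begin{proof}
Give the edges $e$ units $c_e$ with distinct residues, and let $h(e)$ be the distance from $o$ to $e$. Put $z_j=\sum_{e\subset P_j}c_et^{h(e)}$. The sums for $z_i$ and $z_j$ first differ in the coefficient of $t^{\ip{i}{j}}$.
\end{proof}

\begin{Lemma}\label{Retract}
Let $z_j\in\OO$ be any elements with $v(z_i-z_j)=\ip{i}{j}$. There is a surjection $\pi$ from $\OO\setminus\{z_j\}_j$ onto $T$ such that $v(u-z_j)=\ip{\pi(u)}{j}$ for all $u$ and $j$.
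\end{Lemma}

\begin{proof}
Given $u$, choose $i$ so that $r=v(u-z_i)$ is largest, and let $\pi(u)$ be the point of $P_i$ at distance $r$ from $o$. Another maximizing index $i'$ has $\ip{i}{i'}\geq r$, and so gives the same point. The ultrametric inequality and the maximality of $r$ give
$$v(u-z_j)=\min(r,v(z_i-z_j))=\min(r,\ip{i}{j})=\ip{\pi(u)}{j}.$$
Conversely, given $i$ and $r\geq0$, take $u=z_i+ct^r$ with $c$ a unit. Outside finitely many residue classes of $c$ we have $v(u-z_j)\leq r$ for all $j$, so $\pi(u)$ is the point of $P_i$ at distance $r$ from $o$.
\end{proof}

\section{Lemmas on Zero Tension Curves}\label{Lemmas}

\begin{Lemma}\label{Sum}
Let $T$ be as in Section~\ref{Trees}. Let $\iota:T\to\QQ^n$ be continuous and affine on edges, with slope $\sigma_j$ on ray $j$ and with zero tension at every vertex other than $o$. Then $\iota(x)=\iota(o)+\sum_j\ip{x}{j}\,\sigma_j$.
\end{Lemma}

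\begin{proof}
Direct an edge $e$ away from $o$. Summing the zero tension condition over the vertices beyond $e$ shows that its slope is the sum of the $\sigma_j$ with $e\subset P_j$. So the two sides have the same slope on every edge, and they agree at $o$.
\end{proof}

Now let $(\iota,\Gamma)$ have genus one. For rational $d\geq0$, let $\Gamma_d$ be the set of points at distance at most $d$ from $C$. The components of $\Gamma\setminus\Gamma_d$ are the \textbf{branches of level $d$}. Each branch $B$ is a tree attached to $\Gamma_d$ at one point, its \textbf{base}; let $\sigma(B)$ be the slope with which it leaves the base. Each ray ends in exactly one branch of level $d$, and we write $j\in B$ if ray $j$ ends in $B$. Summing the zero tension condition over $B$ gives
\begin{equation}\label{BranchSlope}
\sigma(B)=\sum_{j\in B}\sigma_j.
\end{equation}
The next lemma is the maximum principle; compare \cite[Lemma 5.1]{Spe}.

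\begin{Lemma}\label{Max}
Fix $d\geq0$ and a linear map $\lambda:\QQ^n\to\QQ$. Suppose that, for every point $x$, the sum of $\lambda(\sigma(B))$ over the branches $B$ of level $d$ with base $x$ is zero. Then $\lambda\circ\iota$ is constant on $\Gamma_d$.
\end{Lemma}

\begin{proof}
After subdividing, $\Gamma_d$ is a connected subgraph without rays. At each of its vertices, the outgoing slopes of $\lambda\circ\iota$ along the edges of $\Gamma_d$ sum to zero. At a vertex where $\lambda\circ\iota$ attains its maximum on $\Gamma_d$, none of these slopes is positive, so all vanish. The maximum therefore spreads to the neighboring vertices, and so to all of $\Gamma_d$.
\end{proof}

\section{Tropical Curves of Genus Zero}

\begin{proof}[Proof of Theorem~\ref{GenusZero}]
Root $\Gamma$ at a vertex $o$, take $z_1,\dots,z_N$ from Lemma~\ref{Points}, and put
$$X=\PP^1\setminus\{z_1,\dots,z_N\},\qquad \phi(u)=t^{\iota(o)}\prod_{j=1}^N(u-z_j)^{\sigma_j}.$$
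The order of $\phi$ at $z_j$ is $\sigma_j$. Since $\sum\sigma_j=0$, the map $\phi$ is defined at $\infty$, and $v(\phi(u))=\iota(o)$ for every $u\notin\OO$. For the remaining $u$, Lemmas~\ref{Retract} and~\ref{Sum} give $v(\phi(u))=\iota(\pi(u))$, and $\pi$ is surjective.
\end{proof}

\section{Tropical Curves of Genus One}

From now on $(\iota,\Gamma)$ has genus one. Each ray \textbf{hangs from} a vertex of $C$, the one nearest to it. If distinct rays $i$ and $j$ hang from the same vertex, let $d_{ij}$ be the length of the common part of their paths from that vertex.

\begin{prop}\label{Units}
The curve $(\iota,\Gamma)$ has a lift provided that there are units $w_1,\dots,w_N$ with
\begin{enumerate}
\item[(A)] $v(w_i-w_j)=d_{ij}$ whenever distinct rays $i$ and $j$ hang from the same vertex, and
\item[(B)] $\prod_{j=1}^N w_j^{\sigma_j}=1$ in $(\KK^*)^n$.
\end{enumerate}
\end{prop}

\begin{proof}
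Orient $C$ and let $L$ be its length. Cut it at an interior point of an edge, and let $\sigma_0$ be the slope of that edge. The circuit becomes a segment $[o,o']$ of length $L$, and ray $j$ hangs from it at a distance $a_j$ from $o$, with $0<a_j<L$. Attach at $o'$ a new ray of slope $\sigma_0$, numbered $0$. The result is a tree $T$, rooted at $o$, with zero tension away from $o$. Since $\iota(o')=\iota(o)$, Lemma~\ref{Sum} gives
\begin{equation}\label{Closes}
L\sigma_0+\sum_{j=1}^Na_j\sigma_j=0.
\end{equation}
Put $q=t^L$ and $z_j=t^{a_j}w_j$ for $1\leq j\leq N$, and define
$$\phi(u)=t^{\iota(o)}\,u^{\sigma_0}\prod_{j=1}^N\Theta_{z_j}(u)^{\sigma_j}.$$
Using \eqref{Period}, then $\sum_{j=1}^N\sigma_j=0$, then \eqref{Closes} and (B), we get
$$\frac{\phi(qu)}{\phi(u)}=q^{\sigma_0}\prod_{j=1}^N(-z_j/u)^{\sigma_j}=t^{L\sigma_0+\sum a_j\sigma_j}\prod_{j=1}^Nw_j^{\sigma_j}=1.$$
The $z_j$ are distinct modulo $q^{\ZZ}$, by (A) and the bounds on the $a_j$. So, by Theorem~\ref{Tate}, $\phi$ is a morphism from $X=E\setminus\{[z_1],\dots,[z_N]\}$ to $(\KK^*)^n$, with order $\sigma_j$ at $[z_j]$.

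It remains to tropicalize. Set $z_0=0$. We claim that $v(z_i-z_j)=\ip{i}{j}$ for all distinct rays of $T$. For $i=0$ both sides are $a_j$. For $i,j\geq1$ both sides are $\min(a_i,a_j)$ if $a_i\neq a_j$, and both are $a_i+d_{ij}$ if $a_i=a_j$, by (A). So Lemma~\ref{Retract} applies to $z_0,\dots,z_N$. The points of $X$ are represented by the $u\notin\{z_1,\dots,z_N\}$ with $0\leq v(u)<L$. For these, \eqref{Linear} and Lemma~\ref{Sum} give
$$v(\phi(u))=\iota(o)+\sum_{j=0}^Nv(u-z_j)\,\sigma_j=\iota(\pi(u)).$$
As $v(u)=\ip{\pi(u)}{0}$, the point $\pi(u)$ ranges over all $x\in T$ with $\ip{x}{0}<L$. This is $T$ with the closed ray $0$ removed, which maps bijectively to $\Gamma$. Hence $\Trop\phi(X)=\iota(\Gamma)$.
\end{proof}

For ordinary curves, (A) and (B) are solved by Speyer's rescaling argument, which works in every characteristic.

\begin{TheoremOrd}
Every ordinary zero tension curve of genus one has a lift.
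\end{TheoremOrd}

\begin{proof}
Applying Lemma~\ref{Points} to the tree that hangs from each vertex $x$ of $C$ gives units $w_j$ satisfying (A). Multiplying all the $w_j$ that belong to $x$ by a unit $c_x$ preserves (A), and multiplies $\prod w_j^{\sigma_j}$ by $c_x^{\tau_x}$, where $\tau_x$ is the sum of the corresponding $\sigma_j$. By \eqref{BranchSlope} and Lemma~\ref{Max} with $d=0$, a linear form vanishing on every $\tau_x$ is constant on $\iota(C)$, and is therefore zero. So the $\tau_x$ generate a lattice containing $k\ZZ^n$ for some $k>0$. Every unit is a $k$-th power, so every element of $(\OO^*)^n$ has the form $\prod_xc_x^{\tau_x}$, and we can arrange (B).
\end{proof}

\section{Superabundant Curves}

We come to the main theorem.

\begin{TheoremWS}
If $\kk$ has characteristic zero, then every weakly well spaced zero tension curve of genus one has a lift. In particular, every well spaced one does.
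\end{TheoremWS}

The spacing hypothesis is used only in the following lemma.

\begin{Lemma}\label{Relation}
Let $(\iota,\Gamma)$ be weakly well spaced and let $d\geq0$. There are integers $b(B)$, indexed by the branches of level $d$, such that $\sum_Bb(B)\sigma(B)=0$ and such that $b(B')\neq b(B'')$ whenever $B'$ and $B''$ are distinct branches with the same base.
\end{Lemma}

\begin{proof}
Let $R$ be the kernel of the $\QQ$-linear map $b\mapsto\sum b(B)\sigma(B)$. We may clear denominators, and $R$ is not a finite union of proper subspaces. So it suffices to show, for a single pair $B',B''$, that the form $b\mapsto b(B')-b(B'')$ does not vanish on $R$.

If it did, it would factor through $b\mapsto\sum b(B)\sigma(B)$. That is, some linear $\lambda:\QQ^n\to\QQ$ would take the value $1$ on $\sigma(B')$, the value $-1$ on $\sigma(B'')$, and the value $0$ on $\sigma(B)$ for every other branch $B$ of level $d$. As $B'$ and $B''$ have the same base, Lemma~\ref{Max} puts $\iota(\Gamma_d)$ in a level hyperplane $H$ of $\lambda$. Then $H$ has exactly two first exits, the initial edges of $B'$ and $B''$, contrary to hypothesis.
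\end{proof}

\begin{proof}[Proof of Theorem~\ref{WellSpaced}]
Since $\kk$ has characteristic zero, every nonzero rational number is a unit. Hence $1+t^d$ is a unit for every $d\geq0$, and
\begin{equation}\label{Power}
v\big((1+t^d)^m-1\big)=d\qquad\text{for every integer }m\neq0.
\end{equation}
Indeed, for $d>0$ the leading term is $mt^d$, and for $d=0$ the quantity is $2^m-1$.

Let $D$ be the finite set of values of the $d_{ij}$. For each $d\in D$ take a relation $b_d$ from Lemma~\ref{Relation}, and write $b_d(j)$ for its value on the branch of level $d$ in which ray $j$ ends. By \eqref{BranchSlope}, $\sum_jb_d(j)\sigma_j=0$. Define
$$w_j=\prod_{d\in D}(1+t^d)^{b_d(j)}.$$
We check the two conditions of Proposition~\ref{Units}. Condition (B) holds because
$$\prod_jw_j^{\sigma_j}=\prod_{d\in D}(1+t^d)^{\sum_jb_d(j)\sigma_j}=1.$$
For (A), let distinct rays $i$ and $j$ hang from the same vertex, and consider
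$$w_i/w_j=\prod_{d\in D}(1+t^d)^{b_d(i)-b_d(j)}.$$
For $d<d_{ij}$ the two rays end in the same branch, so the factor is $1$. For $d=d_{ij}$ they end in distinct branches with the same base, so the exponent is nonzero, and by \eqref{Power} the factor differs from $1$ by an element of valuation exactly $d_{ij}$. Each factor with $d>d_{ij}$ differs from $1$ by an element of larger valuation. Thus $v(w_i-w_j)=v(w_i/w_j-1)=d_{ij}$.
\end{proof}

\textbf{Remark:} The Tate parameter $q$ and the punctures $z_j$ all lie in $\QQ(t^{1/k})$ for some $k$. Also, the characteristic was used only to know that $2$, and $m$ and $2^m-1$ for finitely many nonzero $m$, are units. So, for a given $(\iota,\Gamma)$, the same formula gives a lift in all but finitely many residue characteristics.

\begin{ex}
Let the circuit be the square with vertices $(\pm1,\pm1,0)$ and sides of length $2$. From each corner $p$ draw an edge of slope $p$. At $(1,-1,0)$ and $(-1,1,0)$ let these edges be rays, numbered $3$ and $6$. At $(-1,-1,0)$ and $(1,1,0)$ let them have a common length $d>0$ and then fork, into rays $1,2$ and rays $4,5$ respectively, with
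$$\sigma_1=(-1,0,1),\quad\sigma_2=(0,-1,-1),\quad\sigma_4=(1,0,1),\quad\sigma_5=(0,1,-1).$$
This curve is superabundant and well spaced. The relation $\sigma_1+\sigma_3+\sigma_5=0$ separates $1$ from $2$ and $4$ from $5$. Cut at $(-1,0,0)$, with $\sigma_0=(0,-1,0)$, and write $s=1+t^d$. We obtain $q=t^8$,
$$(z_1,\dots,z_6)=(ts,\ t,\ t^3s,\ t^5,\ t^5s,\ t^7),$$
and the lift
$$\phi=\left(t^{-1}\frac{\Theta_{z_3}\Theta_{z_4}}{\Theta_{z_1}\Theta_{z_6}},\ \ u^{-1}\frac{\Theta_{z_5}\Theta_{z_6}}{\Theta_{z_2}\Theta_{z_3}},\ \ \frac{\Theta_{z_1}\Theta_{z_4}}{\Theta_{z_2}\Theta_{z_5}}\right).$$
Its periodicity amounts to the identities $z_3z_4=z_1z_6$, $z_5z_6=qz_2z_3$ and $z_1z_4=z_2z_5$.
\end{ex}

\section{The role of the degree}

Speyer's construction gives a curve of the prescribed degree, as ours does, but the conclusion printed in \cite[Theorem 3.4]{Spe} asks only that $X$ have genus one and that $\Trop\phi(X)=\iota(\Gamma)$. We close by observing that this weaker conclusion needs no hypothesis.

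\begin{prop}\label{Double}
Let $(\iota,\Gamma)$ be any zero tension curve of genus one, and let $\kk$ have any characteristic. There are a punctured genus one curve $X$ and a map $\phi:X\to(\KK^*)^n$, of twice the degree prescribed by $\Gamma$, with $\Trop\phi(X)=\iota(\Gamma)$.
\end{prop}

\begin{proof}
Double the slopes and halve the lengths of the edges of $C$, and replace each branch of level $0$ by two copies with the same base. The result is a zero tension curve of genus one with the same image, in which each ray appears twice. By Lemma~\ref{Points}, choose units $w_j$ satisfying (A) for $\Gamma$. After multiplying them by a common unit, we may assume that no product $w_iw_j$ has residue $1$. Assign $w_j$ to the first copy of ray $j$ and $w_j^{-1}$ to the second. For the new curve (B) is immediate, and (A) holds because $v(w_i^{-1}-w_j^{-1})=v(w_i-w_j)$ and $v(w_i-w_j^{-1})=0$. Now apply Proposition~\ref{Units}.
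\end{proof}

This does not conflict with the necessity of well-spacedness in \cite[Proposition 9.2]{Spe}, which concerns trivalent tropicalizations with all multiplicities equal to one.

\begin{thebibliography}{99}

\bibitem{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. \textbf{3} (2016), 63--105.

\bibitem{CK} A. Cela and S. Koyama, \emph{Genus one correspondence between tropical and algebraic curves}, arXiv:2607.06426.

\bibitem{Katz} E. Katz, \emph{Lifting tropical curves in space and linear systems on graphs}, Adv. Math. \textbf{230} (2012), 853--875.

\bibitem{Mik} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\mathbb{R}^2$}, J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem{Nis} T. Nishinou, \emph{Correspondence theorems for tropical curves I}, arXiv:0912.5090.

\bibitem{NS} T. Nishinou and B. Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. \textbf{135} (2006), 1--51.

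\bibitem{Ran} D. Ranganathan, \emph{Skeletons of stable maps II: Superabundant geometries}, arXiv:1609.07090.

\bibitem{RSW} D. Ranganathan, K. Santos-Parker and J. Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry II}, Algebra Number Theory \textbf{13} (2019); arXiv:1709.00490.

\bibitem{Roq} P. Roquette, \emph{Analytic theory of elliptic functions over local fields}, Vandenhoeck \& Ruprecht, G\"ottingen, 1970.

\bibitem{Spe} D. Speyer, \emph{Uniformizing tropical curves I: Genus zero and one}, arXiv:0711.2677 (2007). Published as \emph{Parameterizing tropical curves I: Curves of genus zero and one}, Algebra Number Theory \textbf{8} (2014), 963--998. Numbered references are to the 2007 version.

\end{thebibliography}

\end{document}
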